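\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{assQa}{Assumption Q1}
\newtheorem*{assQb}{Assumption Q2}
\newtheorem*{assL}{Assumption L$'$}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\hf}{\widehat f_n}

\title{A short proof of the oracle inequalities for\\
mirror averaging with sparsity priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Dalalyan and Tsybakov on mirror
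averaging: the PAC-Bayesian bound for an arbitrary prior, and the sparsity
oracle inequality derived from it. The first follows from the inequality
$1+x\le\ee^x$ and the observation that one positive random variable has mean at
most one. The second follows from Markov's inequality and a reflection. No
duality formula, auxiliary lemma or value of a normalizing constant is needed,
and the resulting sparsity oracle inequality has smaller constants.

\medskip\noindent
\emph{Keywords:} aggregation of estimators; change of measure; mirror
averaging; oracle inequalities; sparsity.
\end{abstract}

\section{Introduction}

Exponential weighting is a standard way of predicting almost as well as the best
element of a given dictionary. For i.i.d.\ data, the classical procedure
averages the exponentially weighted means computed along the sample. It is known
as the progressive mixture rule, or mirror averaging (MA), and goes back to
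\cite{Barron,Catoni,Yang}; see \cite{MVZ} for a recent overview. Juditsky,
Rigollet and Tsybakov \cite{JRT} proved a sharp oracle inequality for finite
dictionaries, assuming only a form of exponential concavity in the mean.
Audibert \cite{Audibert} treated a randomized version with a general prior, and
van Erven et al.\ \cite{vE} placed these conditions in the framework of
stochastic mixability. Very recently, H{\o}gsgaard, Rebeschini and Wegel
\cite{HRW} showed that the averaging step can be omitted for finite dictionaries
and bounded, Lipschitz, strongly convex losses, if the temperature is large
enough.

Dalalyan and Tsybakov \cite{DT} extended the inequality of \cite{JRT} to
arbitrary dictionaries and priors. They combined it with a truncated Student
prior to obtain a sparsity oracle inequality (SOI) with leading constant one and
no restricted eigenvalue condition. These are Theorems 1 and 2 of \cite{DT}, and
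the applications to regression, density estimation and classification in that
paper rest on them. The proof of the first combines a cancellation of
logarithmic partition functions, a convex duality formula and a separate
analysis of a remainder term. The proof of the second requires three lemmas on
the Student distribution.

The aim of this note is to prove both theorems more simply. For the first, we
keep the exponential weights unnormalized and center them at the losses of the
successive predictions. Their total mass then has mean at most one, and a single
change of measure gives the bound. For the second, we condition the Student
vector on a Euclidean ball. The required estimates then follow from its second
moment and its symmetry. The tools are classical, and we indicate their origin
in Section~\ref{sec:comp}.

Section~\ref{sec:not} fixes the setting. The PAC-Bayesian bound is stated in
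Section~\ref{sec:pac} and the SOI in Section~\ref{sec:soi}. In
Section~\ref{sec:disc}, we compare our argument with earlier ones and comment on
the hypotheses. The two proofs make up the Appendix; they can be read directly
after the statements.

\section{Notation and assumptions}\label{sec:not}

We work in the setting of \cite{DT}. The observations $Z_1,\dots,Z_n$ are
independent, take values in a measurable space $\mathcal Z$ and have common law
$P_f$. The unknown $f$ belongs to a vector space $\mathcal E$ of functions from
a set $\mathcal X$ to $\RR^d$, and the loss of $g\in\mathcal E$ is a number
$\ell(g,f)\in[0,\infty)$. We fix $f$ throughout and write $\Ex$ for expectation.
All functions that we integrate are assumed jointly measurable.

\begin{assQa}
There are a function $Q:\mathcal Z\times\mathcal E\to\RR$ and a finite number
$\Delta(f)$ such that, for every $g\in\mathcal E$, the function $Q(\cdot,g)$ is
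$P_f$-integrable and
\[
\int Q(z,g)\,P_f(\dd z)=\ell(g,f)+\Delta(f).
\]
\end{assQa}

The dictionary is a family $\{f_\lambda:\lambda\in\Lambda\}\subset\mathcal E$
indexed by a measurable space. Let $\mathcal P_\Lambda$ be the set of
probability measures on $\Lambda$. Let $\mathcal P_1$ consist of those
$\mu\in\mathcal P_\Lambda$ for which $\lambda\mapsto f_\lambda(x)$ is
$\mu$-integrable for every $x$. The mixtures
$\sff_\mu=\int f_\lambda\,\mu(\dd\lambda)$, $\mu\in\mathcal P_1$, form a convex
set $\mcC$, which contains the dictionary.

\begin{assQb}
For some $\beta>0$ and some $\Psi_\beta:\mcC\times\mcC\to[0,\infty)$, the
following hold for all $g,\tilde g\in\mcC$:
\begin{itemize}
\item[(i)] $\Psi_\beta(g,g)=1$;
\item[(ii)] $\Psi_\beta(\cdot,\tilde g)$ is concave on $\mcC$;
\item[(iii)] $\displaystyle\int
\exp\bigl(\beta^{-1}\{Q(z,\tilde g)-Q(z,g)\}\bigr)P_f(\dd z)
\le\Psi_\beta(g,\tilde g)$.
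\end{itemize}
\end{assQb}

As in the proof given in \cite{DT}, concavity in (ii) is understood to include
Jensen's inequality for mixtures, so that
\begin{equation}\label{jensen}
\int\Psi_\beta(f_\lambda,\sff_\mu)\,\mu(\dd\lambda)
\le\Psi_\beta(\sff_\mu,\sff_\mu)=1,\qquad\mu\in\mathcal P_1.
\end{equation}
This is automatic when the dictionary spans a finite-dimensional space, as it
does in all the applications in \cite{DT}. For general dictionaries this reading
is necessary; see Section~\ref{sec:hyp}.

\section{Mirror averaging and its PAC-Bayesian bound}\label{sec:pac}

Given a prior $\pi\in\mathcal P_1$, define the probability measures
\[
\mu_m(\dd\lambda)\propto
\exp\Bigl\{-\frac1\beta\sum_{i=1}^mQ(Z_i,f_\lambda)\Bigr\}\pi(\dd\lambda),
\qquad m=0,\dots,n,
\]
so that $\mu_0=\pi$. The MA aggregate is the average of their means:
\[
\hf=\frac1{n+1}\sum_{m=0}^n g_m,\qquad g_m=\sff_{\mu_m}.
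\]
This definition presupposes that, almost surely, each $\mu_m$ exists and belongs
to $\mathcal P_1$. We denote by $\KL(p,\pi)$ the Kullback--Leibler divergence.
It equals $\int\log(\dd p/\dd\pi)\,\dd p$ if $p\ll\pi$, and $+\infty$ otherwise.

\begin{theorem}[Theorem 1 of \cite{DT}]\label{th1}
Under Assumptions Q1 and Q2,
\begin{equation}\label{oracle}
\Ex[\ell(\hf,f)]\le\inf_{p\in\mathcal P_\Lambda}
\Bigl(\int\ell(f_\lambda,f)\,p(\dd\lambda)+\frac{\beta\KL(p,\pi)}{n+1}\Bigr).
\end{equation}
\end{theorem}

The proof is in Section~\ref{pf1} of the Appendix.

\begin{remark}
No convexity of $Q(z,\cdot)$ is assumed. However, the first step of the proof,
which works for any finite convex combination, shows that Assumption Q2 forces
$\ell(\cdot,f)$ to be convex on $\mcC$. This is why it suffices to bound the
average risk of $g_0,\dots,g_n$, the quantity studied in
\cite[Corollary 5.1]{Audibert}.
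\end{remark}

\section{Sparsity oracle inequality}\label{sec:soi}

Now let $\Lambda\subset\RR^M$ contain the ball
$B_1(R)=\{\lambda:\|\lambda\|_1\le R\}$, where $R>2M\tau$ and $\tau>0$. The
sparsity prior of \cite{DT} is
\begin{equation}\label{prior}
\pi(\dd\lambda)\propto\mathbf 1(\|\lambda\|_1\le R)
\prod_{j=1}^M(\tau^2+\lambda_j^2)^{-2}\,\dd\lambda.
\end{equation}
Put $L(\lambda)=\ell(f_\lambda,f)$ and fix $\lambda^*$ with
$\|\lambda^*\|_1\le R-2M\tau$.

Assumption L of \cite{DT} bounds the Hessian of $L$ by a symmetric matrix
$\mcM$, outside a null set. It enters the proof there through Taylor's
inequality
\[
L(\lambda^*+u)\le L(\lambda^*)+\nabla L(\lambda^*)^\top u+u^\top\mcM u,
\]
and that proof also uses $\tr(\mcM)\ge0$, which is automatic for convex $L$. We
need less, namely the sum of these inequalities at $u$ and $-u$.

\begin{assL}
There is a symmetric matrix $\mcM$ with $\tr(\mcM)\ge0$ such that, for
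Lebesgue-almost every $u\in B_1(2M\tau)$,
\[
\tfrac12\{L(\lambda^*+u)+L(\lambda^*-u)\}\le L(\lambda^*)+u^\top\mcM u.
\]
\end{assL}

\begin{theorem}\label{th2}
Suppose that Assumption L\/$'$ holds and that an estimator $\hf$ satisfies
\eqref{oracle} with the prior \eqref{prior}. Then
\[
\Ex[\ell(\hf,f)]\le\ell(f_{\lambda^*},f)
+\frac{2\beta}{n+1}\sum_{j=1}^M\log\Bigl(1+\frac{(\lambda_j^*)^2}{\tau^2}\Bigr)
+\tau^2\tr(\mcM)+\frac{\beta\log(4/3)}{n+1}.
\]
\end{theorem}

The proof is in Section~\ref{pf2} of the Appendix. The original form of the SOI
follows at once.

\begin{corollary}[Theorem 2 of \cite{DT}]\label{cor}
Under the conditions of Theorem~\ref{th2},
\begin{equation}\label{soi}
\Ex[\ell(\hf,f)]\le\ell(f_{\lambda^*},f)
+\frac{4\beta}{n+1}\sum_{j=1}^M\log\Bigl(1+\frac{|\lambda_j^*|}{\tau}\Bigr)
+4\tau^2\tr(\mcM)+\frac{\beta}{n+1}.
\end{equation}
In particular, the MA aggregate with the prior \eqref{prior} satisfies
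\eqref{soi} under Assumptions Q1, Q2 and L\/$'$.
\end{corollary}

\begin{proof}
Use $1+t^2\le(1+|t|)^2$ and $\log(4/3)<1$. For the last assertion, apply
Theorem~\ref{th1}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with other proofs}\label{sec:comp}

The proofs in \cite{JRT,Audibert,DT} all study the logarithm of the partition
function, whose increments cancel by an argument of Barron \cite{Barron}. In
\cite{JRT,DT}, one replaces each new observation by a common test point, uses
concavity of the logarithm to reach the averaged posterior, and then shows that
a remainder term is nonpositive. For an infinite dictionary, one also needs the
duality formula for the Kullback--Leibler divergence in order to bound the last
partition function. Audibert \cite[Theorem 3.1]{Audibert} avoids the averaged
posterior. He relies instead on duality and on a lemma that exchanges an
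expectation with a log-integral, and he assumes a convex loss in order to pass
from the randomized estimator to the aggregate.

In our proof of Theorem~\ref{th1}, the logarithm of an integral never appears.
There is no remainder term, duality formula or exchange lemma, and convexity is
deduced in one line. Barron's cancellation survives in multiplicative form, as
the recursion \eqref{mass}.

The devices that we use instead are not new. Prior mixtures of exponentiated
regrets serve as potentials in prediction with expert advice \cite{CKZV,KvE}.
Chaining conditional exponential inequalities is standard; see
\cite[Lemma 7]{KGvE}. So is the passage from an exponential moment to a
PAC-Bayesian bound by a change of measure \cite{Zhang,Seldin}. Our contribution
is to note that Assumption Q2 supplies exactly what these devices need.

For Theorem~\ref{th2}, the idea of taking for $p$ a translate of the prior is
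due to Dalalyan and Tsybakov \cite{DT08,DT}, who also use its symmetry to remove
the linear term of the loss. In \cite{DT}, the translate is truncated to an
$\ell_1$-ball. Three lemmas then bound a tail probability, a variance and a
divergence, using explicit Student integrals. Later analyses \cite{Ger,QRZ}
avoid truncation by working with other heavy-tailed priors, supported on the
whole space, and so do not cover \eqref{prior}.

We truncate to a Euclidean ball. The one variable $\|V\|_2^2$ of
Section~\ref{pf2} then controls the support, the normalization and the
covariance together. We also apply symmetry to the divergence, and not only to
the loss. This removes the three lemmas and accounts for the smaller constants.

\subsection{On the reading of the assumptions}\label{sec:hyp}

We have made explicit three properties that the proofs in \cite{DT} use tacitly:
inequality \eqref{jensen}, Taylor's inequality, and $\tr(\mcM)\ge0$. The
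following examples show that the statements become false if any of them is
simply omitted. They play no part in the proofs.

Jensen's inequality can fail in infinite dimension \cite{Perlman}, and
\eqref{oracle} can fail with it. Let $\mathcal X$ be the family of Borel subsets
of $\Lambda=[0,1]$ and let $f_\lambda(x)=\mathbf 1(\lambda\in x)$. Then
$\sff_\mu$ is just $\mu$, viewed as a set function. Let $a(\mu)$ be the mass of
the atomless part of $\mu$. Take $\beta=1$ and
\[
Q(z,\sff_\mu)=\ell(\sff_\mu,f)=-\log\Bigl(1-\frac{a(\mu)}2\Bigr),\qquad
\Psi_1(\sff_\mu,\sff_\nu)=\frac{2-a(\mu)}{2-a(\nu)},
\]
with $Q=\ell=0$ outside $\mcC$. Conditions (i) and (iii) hold, and $\Psi_1$ is
affine in its first argument. For the uniform prior, the right-hand side of
\eqref{oracle} is $0$, whereas $\hf=\sff_\pi$ has loss $\log2$.

For the other two properties, put $\varepsilon=\beta/(n+1)$, $\Lambda=B_1(R)$
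and $\lambda^*=0$. By Jensen's inequality, the right-hand side of \eqref{oracle}
is at least $J=-\varepsilon\log\int\ee^{-L/\varepsilon}\dd\pi$. A continuous $L$
takes the value $J$ somewhere on $\Lambda$, so some constant estimator satisfies
\eqref{oracle} and has risk $J$.

If $L(\lambda)=|\lambda_1|$, the Hessian vanishes almost everywhere, and
\eqref{soi} with $\mcM=0$ would give $J\le\varepsilon$. But $\lambda_1$ has a
bounded density under $\pi$, so $J/\varepsilon\to\infty$ as $\varepsilon\to0$.

Finally, take $M=2$, $\tau=1$, $R^2=20$, $\varepsilon=8$ and
$L(\lambda)=20-\|\lambda\|_2^2$. Then \eqref{soi} with $\mcM=-2I$ would give
$J\le12$. But $\int\|\lambda\|_2^2\,\pi(\dd\lambda)\le2$, and bounding
$\ee^{x/8}$ by its chord on $[0,20]$ yields
$J\ge20-8\log\{1+(\ee^{5/2}-1)/10\}>13$.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Proof of Theorem~\ref{th1}}\label{pf1}

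Dividing $Q$ and $\ell$ by $\beta$, we may assume that $\beta=1$. Write
$\ell(g)=\ell(g,f)$ and $\Psi=\Psi_1$.

Fix the sample and integrate $1+x\le\ee^x$, with $x=Q(z,\hf)-Q(z,g_m)$, against
$P_f(\dd z)$. By Q1 and Q2(iii), we get
$1+\ell(\hf)-\ell(g_m)\le\Psi(g_m,\hf)$. By concavity, the average of the
right-hand side over $m$ is at most $\Psi(\hf,\hf)=1$. Hence
\begin{equation}\label{conv}
(n+1)\,\ell(\hf)\le\sum_{m=0}^n\ell(g_m).
\end{equation}

Let $Z_{n+1}$ be one more independent observation. For $0\le m\le n+1$, put
\[
W_m(\lambda)=\exp\sum_{i=1}^m\{Q(Z_i,g_{i-1})-Q(Z_i,f_\lambda)\},\qquad
c_m=\int W_m\,\dd\pi.
\]
The terms $Q(Z_i,g_{i-1})$ do not involve $\lambda$, so
$W_m\,\dd\pi=c_m\,\dd\mu_m$ for $m\le n$. Therefore, by Tonelli's theorem,
Q2(iii) and \eqref{jensen},
\begin{equation}\label{mass}
\Ex[c_{m+1}\mid Z_1,\dots,Z_m]
=c_m\iint\ee^{Q(z,g_m)-Q(z,f_\lambda)}P_f(\dd z)\,\mu_m(\dd\lambda)\le c_m.
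\end{equation}
Thus $\Ex[c_{n+1}]\le c_0=1$.

Take any $p$ for which the expression in \eqref{oracle} is finite, and let
$h=\dd p/\dd\pi$. Draw $\lambda$ from $p$, independently of the observations,
and set $Y=W_{n+1}(\lambda)/h(\lambda)$. Then $\Ex[Y]\le\Ex[c_{n+1}]\le1$. Since
$\log Y\le Y-1$,
\begin{equation}\label{last}
0\ge\Ex[\log Y]
=\sum_{m=0}^n\Ex[\ell(g_m)]-(n+1)\int\ell(f_\lambda)\,p(\dd\lambda)-\KL(p,\pi).
\end{equation}
To justify the equality, note that $\log Y$ has an integrable upper bound, so we
may integrate out $Z_{n+1},\dots,Z_1,\lambda$ in this order. By Q1, integration
in $Z_{m+1}$ turns $Q(Z_{m+1},g_m)-Q(Z_{m+1},f_\lambda)$ into
$\ell(g_m)-\ell(f_\lambda)$. The subsequent integrals split because
$\ell(g_m)\ge0$. Inequalities \eqref{conv} and \eqref{last} give \eqref{oracle}.
\qed

\subsection{Proof of Theorem~\ref{th2}}\label{pf2}

Let $V$ be a random vector in $\RR^M$ with density
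$q(v)\propto\prod_j(\tau^2+v_j^2)^{-2}$. The function
$(\tau^2-t^2)(\tau^2+t^2)^{-2}$ is the derivative of $t/(\tau^2+t^2)$, so its
integral over $\RR$ is zero. In other words, $\Ex[V_j^2]=\tau^2$. By Markov's
inequality, the event $\{\|V\|_2^2\le4M\tau^2\}$ has probability at least $3/4$.
Let $\xi$ be distributed as $V$ conditioned on this event. We apply
\eqref{oracle} with $p$ the law of $\lambda^*+\xi$. This law is carried by
$B_1(R)$, because $\|\xi\|_1\le\sqrt M\,\|\xi\|_2\le2M\tau$.

The conditioning discards the largest values of $\|V\|_2^2$, so
$\Ex\|\xi\|_2^2\le M\tau^2$. The law of $\xi$ is invariant under permutations
and sign changes of the coordinates, so $\Ex[\xi\xi^\top]=sI$ with $s\le\tau^2$.
Assumption L$'$ now gives
\[
\int L\,\dd p=\tfrac12\Ex[L(\lambda^*+\xi)+L(\lambda^*-\xi)]
\le L(\lambda^*)+\tau^2\tr(\mcM).
\]
The density of $\xi$ is at most $\frac43q$, and that of $\pi$ is at least $q$ on
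$B_1(R)$. Hence
\begin{align*}
\KL(p,\pi)\le\Ex\log\frac{4q(\xi)}{3q(\lambda^*+\xi)}
&=\log\frac43+2\sum_{j=1}^M\Ex\log
\Bigl(1+\frac{2\lambda_j^*\xi_j+(\lambda_j^*)^2}{\tau^2+\xi_j^2}\Bigr)\\
&\le\log\frac43+2\sum_{j=1}^M\log\Bigl(1+\frac{(\lambda_j^*)^2}{\tau^2}\Bigr).
\end{align*}
The last step is Jensen's inequality, together with the fact that
$\xi_j/(\tau^2+\xi_j^2)$ has mean zero by symmetry. Substituting the two bounds
in \eqref{oracle} proves the theorem. \qed

\begin{thebibliography}{99}\small

\bibitem{Audibert}
Audibert, J.-Y. (2009). Fast learning rates in statistical inference through
aggregation. \emph{Ann. Statist.} \textbf{37} 1591--1646.

\bibitem{Barron}
Barron, A.R. (1987). Are Bayes rules consistent in information? In \emph{Open
Problems in Communication and Computation} 85--91. New York: Springer.

\bibitem{Catoni}
Catoni, O. (2004). \emph{Statistical Learning Theory and Stochastic
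Optimization}. Lecture Notes in Math. \textbf{1851}. Berlin: Springer.

\bibitem{CKZV}
Chernov, A., Kalnishkan, Y., Zhdanov, F. and Vovk, V. (2010). Supermartingales
in prediction with expert advice. \emph{Theoret. Comput. Sci.} \textbf{411}
2647--2669.

\bibitem{DT08}
Dalalyan, A.S. and Tsybakov, A.B. (2008). Aggregation by exponential weighting,
sharp PAC-Bayesian bounds and sparsity. \emph{Mach. Learn.} \textbf{72} 39--61.

\bibitem{DT}
Dalalyan, A.S. and Tsybakov, A.B. (2012). Mirror averaging with sparsity priors.
\emph{Bernoulli} \textbf{18} 914--944. arXiv:1003.1189.

\bibitem{Ger}
Gerchinovitz, S. (2013). Sparsity regret bounds for individual sequences in
online linear regression. \emph{J. Mach. Learn. Res.} \textbf{14} 729--769.

\bibitem{HRW}
H{\o}gsgaard, M.M., Rebeschini, P. and Wegel, T. (2026). Aggregation with
exponential weights is optimal in expectation. arXiv:2607.02247.

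\bibitem{JRT}
Juditsky, A., Rigollet, P. and Tsybakov, A.B. (2008). Learning by mirror
averaging. \emph{Ann. Statist.} \textbf{36} 2183--2206.

\bibitem{KGvE}
Koolen, W.M., Gr\"unwald, P. and van Erven, T. (2016). Combining adversarial
guarantees and stochastic fast rates in online learning. arXiv:1605.06439.

\bibitem{KvE}
Koolen, W.M. and van Erven, T. (2015). Second-order quantile methods for experts
and combinatorial games. In \emph{Proc. 28th Conference on Learning Theory}
1155--1175.

\bibitem{MVZ}
Mourtada, J., Va\v{s}kevi\v{c}ius, T. and Zhivotovskiy, N. (2023). Local risk
bounds for statistical aggregation. arXiv:2306.17151.

\bibitem{Perlman}
Perlman, M.D. (1974). Jensen's inequality for a convex vector-valued function on
an infinite-dimensional space. \emph{J. Multivariate Anal.} \textbf{4} 52--65.

\bibitem{QRZ}
Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2024). Refined risk bounds for
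unbounded losses via transductive priors. arXiv:2410.21621.

\bibitem{Seldin}
Seldin, Y., Laviolette, F., Cesa-Bianchi, N., Shawe-Taylor, J. and Auer, P.
(2012). PAC-Bayesian inequalities for martingales. \emph{IEEE Trans. Inform.
Theory} \textbf{58} 7086--7093.

\bibitem{vE}
van Erven, T., Gr\"unwald, P.D., Mehta, N.A., Reid, M.D. and Williamson, R.C.
(2015). Fast rates in statistical and online learning. \emph{J. Mach. Learn.
Res.} \textbf{16} 1793--1861.

\bibitem{Yang}
Yang, Y. (2000). Mixing strategies for density estimation. \emph{Ann. Statist.}
\textbf{28} 75--87.

\bibitem{Zhang}
Zhang, T. (2006). Information-theoretic upper and lower bounds for statistical
estimation. \emph{IEEE Trans. Inform. Theory} \textbf{52} 1307--1321.

\end{thebibliography}

\end{document}
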